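\documentclass{amsart}

\usepackage{amssymb, amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\def\m{\mathfrak m}
\def\fa{\mathfrak a}
\def\bX{\mathbf X}
\def\bj{\mathbf j}
\def\bl{\boldsymbol\ell}
\def\Dsg{\mathsf D_{\mathrm{sg}}}
\def\Dgr{\mathsf D^{\mathrm{gr}}_{\mathrm{sg}}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}

\begin{document}

\title{Tight closure and plus closure in diagonal hypersurfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\section{Introduction}

We show in this paper that tight closure agrees with plus closure for every
ideal $I=(x_1^{a_1}, \dots, x_n^{a_n})$ in a diagonal hypersurface
$$
R=K[X_1, \dots, X_n]/(X_1^{d_1} + \dots + X_n^{d_n}),
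$$
whatever the dimension, the exponents, and the field $K$ of characteristic
$p>0$. (We assume that $n \ge 3$ and that some $d_i$ is prime to $p$, so that $R$
is a domain.) When all the $d_i$ equal $n$ and $p \nmid n$, A.~K.~Singh proved in
\cite{Si1} that $(x_1 \dotsm x_n)^{n-2} \in (x_1^{n-1}, \dots, x_n^{n-1})^*$. He
also showed that this element is in the Frobenius closure, and hence in the plus
closure, if $p \not\equiv 1 \mod n$. For the other primes the ring is F--pure,
and Frobenius closure gives nothing. We find a {\it single}\/ module--finite
extension domain $S$ of $R$ such that $I^*=IS \cap R$ for all choices of
$a_1, \dots, a_n$ at once, see Theorem \ref{diagonal}. Our main result, Theorem
\ref{main}, gives the same conclusion for hypersurfaces $f_1+\dots+f_r$ with
isolated singularities over a finite field, where the $f_i$ are arbitrary
polynomials in disjoint sets of at most two variables, and for all ideals
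$I_1+\dots+I_r$, where $I_i$ is an arbitrary ideal in the variables of $f_i$.

\medskip

The question whether $I^*$ equals the plus closure $I^+$ asks if each tight
closure containment is accounted for by an equation in a finite extension ring.
K.~Smith proved that this is so for parameter ideals, see \cite{Sm}, and
I.~Aberbach extended her theorem to finite phantom projective dimension, see
\cite{Ab}. The cubic cone was studied in \cite{Mc} and \cite{Si2}, and
H.~Brenner settled the case of homogeneous ideals primary to the irrelevant ideal
in cones over elliptic curves \cite{Br1}, and in two--dimensional standard graded
domains over finite fields \cite{Br2}. The answer is negative in general, as
Brenner and P.~Monsky showed in \cite{BM}. Our ideals live in rings of arbitrary
dimension and usually have infinite projective dimension, so they lie outside the
scope of the positive results just mentioned. We make no claim about ideals of
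these rings which do not have the form $I_1+\dots+I_r$.

\medskip

The proof has two parts. We first show that the high syzygies of all the modules
$R/I$ in question are direct sums of modules from one finite list. For
$(x^N,y^N,z^N)$ in $K[X,Y,Z]/(X^n+Y^n+Z^n)$ this is visible in the resolutions of
A.~Kustin, H.~Rahmati and A.~Vraciu, see \cite{KRV}. Our argument may be viewed
as a module--theoretic form of the work of C.~Han, Monsky and P.~Teixeira on
Hilbert--Kunz functions, \cite{HM, MT1, MT2}. From them we take the idea of
viewing each summand as acting on a module over $k[t]$, and the use of the
finiteness of ideal classes on a plane curve. We then show that such a finite
list forces $I^*=I^+$. Here we build a Cohen--Macaulay module with a Frobenius
action, and convert the action into integral equations. This last step is in the
spirit of the equational lemma of \cite{HH2} and \cite{HL}.

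\section{Definitions}

For the theory of tight closure we refer to \cite{HH1} and \cite{HH3}.

\medskip

Throughout, $q=p^e$ is a power of the characteristic. If $M$ is a module over a
Noetherian ring $R$ of characteristic $p$, then $F^e(M)$ is its base change along
the $e\,$th power of the Frobenius map, and $u^q \in F^e(M)$ is the image of
$u \in M$. Thus $F^e(R/I)=R/I^{[q]}$. We write $F^e_*W$ for the module obtained
from $W$ by restricting scalars along the same map. The abelian groups
$F^e(M) \otimes W$ and $M \otimes F^e_*W$ are identified, with $u^q \otimes w$
corresponding to $u \otimes w$. Maximal Cohen--Macaulay modules, called MCM
modules for short, are finitely generated.

\begin{defn}
Let $R$ be a Noetherian domain of characteristic $p$. An element $u \in M$ is in
$0^*_M$ if there is a nonzero $c \in R$ with $cu^q=0$ for all $q \gg 0$. The
{\it tight closure}\/ of an ideal $I$ is given by $I^*/I=0^*_{R/I}$. A nonzero
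$c \in R$ is a {\it test element}\/ if $cu^q=0$ for all $q \ge 1$ whenever $M$ is
finitely generated and $u \in 0^*_M$.

\medskip

The {\it plus closure}\/ $I^+$ is the union of the ideals $IS \cap R$, where $S$
runs through the module--finite extension domains of $R$. The {\it Frobenius
closure}\/ $I^F$ consists of the elements $u$ with $u^q \in I^{[q]}$ for some $q$.
\end{defn}

If $S$ is a module--finite extension domain of $R$, there is an $R$--linear map
$S \to R$ which does not kill $1$. It follows that $(IS)^* \cap R=I^*$, and that
the kernel of $M \to M \otimes S$ lies in $0^*_M$. Ideals in regular rings are
tightly closed. If $R$ is a domain of finite type over an excellent local ring
and $R_c$ is regular, where $c \ne 0$, then a power of $c$ is a test element, see
\cite[Theorem 6.1]{HH3}.

\medskip

The {\it singularity category}\/ $\Dsg(R)$ is the bounded derived category of
finitely generated $R$--modules, modulo the perfect complexes. A $d\,$th syzygy
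$\Omega^dM$ of $M$ is isomorphic in $\Dsg(R)$ to $M[-d]$. Let $R=A/(f)$, where
$A$ is a regular domain of finite dimension and $f \ne 0$. We need three standard
facts, for which see \cite{Bu} and \cite{Ei}.
\begin{enumerate}
\item[(a)] For finitely generated modules $U$ and $V$, and $m > \dim R$, the map
from $\Ext^m_R(U,V)$ to $\Hom_{\Dsg(R)}(U,V[m])$ is bijective.
\item[(b)] Every finitely generated module $U$ is isomorphic to $U[2]$ in
$\Dsg(R)$. (The perfect complex $U \otimes^{\mathbf L}_A R$ has homology $U$ in
degrees $0$ and $1$.)
\item[(c)] If $R$ is local, MCM modules which are isomorphic in $\Dsg(R)$ become
isomorphic after adding suitable free summands.
\end{enumerate}
If $A$ is $\mathbb Z^r$--graded and $f$ is homogeneous of degree zero, then (a)
and (b) hold, with the same proofs, for graded modules and degree preserving
maps. We denote the corresponding category by $\Dgr(R)$.

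\section{Preliminary computations}

In this section we decompose the modules $R/I$ in the singularity category. The
decomposition is obtained by transport from a quadric, where it is an instance of
the semisimplicity found in \cite{BEH} and \cite{Kn}. We include a proof of the
graded statement that we need.

\medskip

Let $k$ be a field, and give $B=k[y_1,z_1, \dots, y_r,z_r]$ the
$\mathbb Z^r$--grading in which $\deg y_i=-\deg z_i$ is the $i\,$th unit vector.
Then $B_0=k[y_1z_1, \dots, y_rz_r]$, and each component $B_{\bj}$ is free of rank
one over $B_0$. Set
$$
Q=B/(y_1z_1+\dots+y_rz_r), \qquad \Sigma=Q/(y_1, \dots, y_r)=k[z_1, \dots, z_r].
$$

\begin{lem}
Let $U$ be a finitely generated graded $Q$--module which is killed by a power of
$(y_1, \dots, y_r)$. Then $U$ is isomorphic in $\Dgr(Q)$ to a finite direct sum
of objects of the form $\Sigma(\bj)$ and $\Sigma(\bj)[1]$, where
$\bj \in \mathbb Z^r$.
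\label{quadric}
\end{lem}

\begin{proof}
Let $\Lambda^\bullet$ be the Koszul complex over $Q$ on $y_1, \dots, y_r$, with
generators $\epsilon_i$. By \cite[\S 7]{Ei}, the module $\Sigma$ has a graded
free resolution whose $m\,$th term is
$\Lambda^m \oplus \Lambda^{m-2} \oplus \cdots$. Its differential is the sum of
the Koszul differential and of exterior multiplication by $\sum z_i\epsilon_i$,
the latter being applied to the summands other than $\Lambda^m$. On taking maps
into $\Sigma$, the Koszul differential becomes zero. What remains in large
homological degrees is the Koszul complex of $z_1, \dots, z_r$ on
$k[z_1, \dots, z_r]$, made periodic of period two. Hence, for $m \gg 0$, the
module $\Ext^m_Q(\Sigma,\Sigma)$ is a copy of $k$ in degree zero if $m$ is even,
and vanishes if $m$ is odd.

By (a) and (b), each of the objects $\Sigma(\bj)$ and $\Sigma(\bj)[1]$ has
endomorphism ring $k$, and there are no nonzero maps between two different ones.
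A map between finite direct sums of these objects is therefore given by matrices
over $k$. After a change of bases it is a direct sum of identity maps and zero
maps, so its cone is again a finite direct sum of these objects. Such sums thus
form a triangulated subcategory. This subcategory contains each finitely
generated graded $\Sigma$--module, since these have finite graded free
resolutions over $\Sigma$. It then contains $U$, which has a finite filtration
with quotients of this kind.
\end{proof}

For the rest of the section, $\bX_1, \dots, \bX_r$ are disjoint finite sets of
variables, with union $\bX$. Let $A_i$ and $A$ be the localizations of $k[\bX_i]$
and $k[\bX]$ at the origin, and let $f_i$ be a nonzero element of the maximal
ideal of $A_i$. Set
$$
f=f_1+\dots+f_r, \qquad R=A/(f), \qquad R_i=A_i/(f_i).
$$
The ring $A$ is a localization of $A_1 \otimes_k \dots \otimes_k A_r$. If $L_i$
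is an $A_i$--module for each $i$, we write $L_1 \boxtimes \dots \boxtimes L_r$
for the corresponding localization of $L_1 \otimes_k \dots \otimes_k L_r$. This
product is exact in each factor, and it is an $R$--module if each $L_i$ is an
$R_i$--module.

\begin{lem}
Let $I_i \subseteq A_i$ be ideals of finite colength, and let
$I=I_1R+\dots+I_rR$. Then $R/I$ is isomorphic in $\Dsg(R)$ to a finite direct sum
of shifts of modules
$$
J_1 \boxtimes \dots \boxtimes J_r, \qquad \text{where }
J_i=(I_i:f_i^{m_i})R_i \text{ for some } m_i \ge 0.
$$
\label{split}
\end{lem}

\begin{proof}
We construct a triangulated functor $\Psi \colon \Dgr(Q) \to \Dsg(R)$, and apply
it to Lemma \ref{quadric}.

Map $B_0$ to $A$ by $y_iz_i \mapsto f_i$. This map is flat, since each $A_i$ is
torsion--free over $k[f_i]$. Hence the graded ring $D=A \otimes_{B_0} B$ is flat
over $B$, and each of its components is free of rank one over $A$. Let
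$N_i=A_i/I_i$, and choose $\ell \ge 1$ such that $f_i^\ell N_i=0$ for all $i$.
Set
$$
\mathcal N_i=\bigoplus_{j \ge 1} \, (0:_{N_i} f_i^j),
$$
where $y_i$ raises the index $j$ and acts by inclusion, while $z_i$ lowers the
index and acts as multiplication by $f_i$. Then
$\mathcal N=\mathcal N_1 \otimes_k \dots \otimes_k \mathcal N_r$ is a finitely
generated graded $D$--module. Let $P$ be a resolution of $\mathcal N$ by finitely
generated graded free $D$--modules, and put $\bl=(\ell, \dots, \ell)$. For a
bounded complex $U$ of finitely generated graded $Q$--modules, define
$$
\Psi(U)=(P \otimes_B U)_{\bl}.
$$
This is a complex of finitely generated $A$--modules killed by $f$, that is, of
$R$--modules. Since $P$ is a flat resolution over $B$, the homology of $\Psi(U)$
is $\Tor^B_\bullet(\mathcal N,U)_{\bl}$, which is bounded as $B$ is regular. Thus
$\Psi$ is a triangulated functor of bounded derived categories. Moreover
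$\Psi(Q(\bj))=\mathcal N_{\bl+\bj} \otimes^{\mathbf L}_A R$, and this complex is
perfect as $A$ is regular. So $\Psi$ passes to the singularity categories.

\medskip

We claim that $\Psi(U) \cong R/I$ for $U=Q/(y_1^\ell, \dots, y_r^\ell)$. The
Jordan decomposition of $f_i$ on $N_i$ writes $\mathcal N_i$, as a
$k[y_i,z_i]$--module, as a direct sum of modules $k[y_i,z_i]/(z_i^s)$, each with
its generator in degree $s$. Therefore $\mathcal N$ is, as a $B$--module, a
direct sum of modules $B/(z_1^{s_1}, \dots, z_r^{s_r})$ with generator in degree
$(s_1, \dots, s_r)$. In the Koszul resolution of such a module, every basis
element of positive homological degree has a multidegree with some coordinate
equal to zero. As $U$ vanishes in each multidegree with some coordinate equal to
$\ell$, we get $\Tor^B_m(\mathcal N,U)_{\bl}=0$ for $m>0$. Next, $\mathcal N$
vanishes in each multidegree with a zero coordinate, so
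$(y_i^\ell \mathcal N)_{\bl}=0$. This gives isomorphisms of $R$--modules
$$
(\mathcal N \otimes_B U)_{\bl}=\mathcal N_{\bl}/f\mathcal N_{\bl}
=(N_1 \otimes_k \dots \otimes_k N_r) \otimes_A R=R/I,
$$
and the claim follows.

By Lemma \ref{quadric}, $R/I$ is then a direct sum of shifts of objects
$\Psi(\Sigma(\bj))$. Since $y_i$ is injective on $\mathcal N_i$, the elements
$y_1, \dots, y_r$ form a regular sequence on $\mathcal N$. Hence
$\Psi(\Sigma(\bj))$ is a graded component of
$\mathcal N/(y_1, \dots, y_r)\mathcal N$. Such a component is zero, or has the
form $L_1 \boxtimes \dots \boxtimes L_r$ with
$$
L_i=(\fa_i:f_i)/\fa_i, \qquad \fa_i=I_i:f_i^{m_i}, \qquad m_i \ge 0.
$$

It remains to replace $L_i$ by $J_i=\fa_iR_i$. There is an exact sequence of
$R_i$--modules
$$
0 \longrightarrow L_i \overset{f_i}{\longrightarrow} \fa_i/f_i\fa_i
\longrightarrow J_i \longrightarrow 0.
$$
Let $L'$ be a product of finitely generated modules over the rings $R_h$ for
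$h \ne i$. On the $A$--module $\fa_i \boxtimes L'$ the element $f$ acts as $f_i$,
and so is a nonzerodivisor. Consequently $(\fa_i/f_i\fa_i) \boxtimes L'$ has
finite projective dimension over $R$, and
$L_i \boxtimes L' \cong (J_i \boxtimes L')[-1]$ in $\Dsg(R)$. We apply this for
$i=1, \dots, r$ in turn.
\end{proof}

\begin{lem}
Assume that $k$ is finite, that each $\bX_i$ has one or two elements, and that
$R_i$ is reduced whenever $\bX_i$ has two elements. Let $d=\dim R$. Then there is
a finitely generated $R$--module $C$ with the following property: for all ideals
$I_i \subseteq A_i$ of finite colength, $\Omega^d(R/(I_1R+\dots+I_rR))$ is a
direct summand of a finite direct sum of copies of $C$.
\label{finite}
\end{lem}

\begin{proof}
We first check that $R_i$ has only finitely many ideals of finite colength, up to
isomorphism of modules. If $\bX_i$ has one element, then $R_i$ has only finitely
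many ideals. Otherwise $R_i$ is reduced of dimension one. Its normalization
$\widetilde R_i$ is a finite $R_i$--module and a principal ideal ring; let
$\mathfrak c$ be the conductor. If $J$ has finite colength, then
$J\widetilde R_i=g\widetilde R_i$ for a nonzerodivisor $g$, and
$$
\mathfrak c=\mathfrak c \, g^{-1}J \subseteq g^{-1}J \subseteq \widetilde R_i.
$$
Since $\widetilde R_i/\mathfrak c$ is a finite set, there are finitely many
possibilities for $g^{-1}J$.

It follows that only finitely many modules $J_1 \boxtimes \dots \boxtimes J_r$
can occur in Lemma \ref{split}, as the $I_i$ vary. Let $Y$ be their direct sum,
and take $C=R \oplus \Omega^dY \oplus \Omega^{d+1}Y$. By Lemma \ref{split} and
(b), the MCM module $\Omega^d(R/I)$ is isomorphic in $\Dsg(R)$ to a finite direct
sum of direct summands of $C$, and these are MCM as well. Now use (c).
\end{proof}

\section{Plus closure}

Let $k$ be a finite subfield of a field $K$, and let
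$f=f_1+\dots+f_r$ with $f_i \in k[\bX_i]$. We call an ideal of $R=K[\bX]/(f)$
{\it separated over $k$}\/ if it has the form $I_1R+\dots+I_rR$ for ideals
$I_i \subseteq k[\bX_i]$. Our main theorem is the following.

\begin{thm}
Suppose that each $\bX_i$ has one or two elements, that $f$ is absolutely
irreducible, and that the hypersurface $f=0$ has only finitely many singular
points over $\overline k$. Then $R=K[\bX]/(f)$ has a module--finite extension
domain $S$ such that
$$
I^*=IS \cap R
$$
for every ideal $I$ which is separated over $k$. In particular $I^*=I^+$ for all
these ideals.
\label{main}
\end{thm}

Note that if $K$ is algebraic over $\mathbb F_p$, any choice of ideals
$I_i \subseteq K[\bX_i]$ is defined over some finite subfield, and so gives an
ideal with $I^*=I^+$.

\medskip

Only the inclusion $I^* \subseteq IS$ needs proof. We first reduce to the case
$K=k$, using nothing about $f$ beyond its absolute irreducibility. Let
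$R_k=k[\bX]/(f)$, so that $I=I_kR$ for an ideal $I_k$ of $R_k$. Some partial
derivative of $f$ is nonzero in $R_k$, and a power $c$ of it is a test element
for $R$. Given $u \in I^*$, write $u=\sum \lambda_ju_j$ with $u_j \in R_k$ and
with $\lambda_j \in K$ linearly independent over $k$. As $k$ is perfect, the
$\lambda_j^q$ are also linearly independent over $k$. So $cu^q \in I^{[q]}$ gives
$cu_j^q \in I_k^{[q]}$, and $u_j \in I_k^*$ for each $j$. If $S_k$ is an
extension that works for $R_k$, we may thus take for $S$ the quotient of
$S_k \otimes_k K$ by a prime ideal lying over the zero ideal of $R$.

\medskip

Now let $K=k$. We may replace $k$ by a finite extension field, and so assume that
all singular points are $k$--rational. It is enough to find, for each singular
maximal ideal $\m$, a module--finite extension domain $S'$ of $R_\m$ with
$I^* \subseteq IS'$ for all separated $I$. Indeed, embed these finitely many
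rings in an algebraic closure of the fraction field of $R$. Choose for each of
them algebra generators which are integral over $R$, and let $S$ be generated
over $R$ by all of these. Then $I^* \subseteq IS$ holds locally at the singular
maximal ideals, and it holds at the others since there $I^*R_\m=IR_\m$.

\medskip

Fix a singular point. After a translation it is the origin, and we may subtract
constants so that each $f_i$ vanishes there. All first partial derivatives of the
$f_i$ then vanish at the origin too. No $f_i$ is zero, since otherwise the
singular locus would contain a line. If $\bX_i$ has two elements, $f_i$ has no
repeated factor $g$ passing through the origin, since otherwise the curve defined
by $g$ and by the variables outside $\bX_i$ would be singular on $f=0$. Hence
Lemma \ref{finite} applies to $R_\m$.

Finally, it suffices to treat the case in which each $I_i$ has finite colength at
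the origin. For, replacing $I_i$ by $I_i+(\bX_i)^s$, we then obtain
$I^* \subseteq (I+\m^s)S'$ for all $s$, and Krull's intersection theorem gives
$I^* \subseteq IS'$. The class of modules $R_\m/IR_\m$ that remain is closed
under the Frobenius functor, as $I^{[p]}=\sum I_i^{[p]}R$. So Theorem \ref{main}
is a consequence of Lemma \ref{finite} and the next result.

\begin{thm}
Let $(R,\m)$ be an F--finite Cohen--Macaulay local domain of dimension $d \ge 1$,
with a canonical module, such that $R_{\mathfrak p}$ is regular for all primes
$\mathfrak p \ne \m$. Let $\mathcal M$ be a class of modules of finite length
which is closed under $F$. Suppose there is a finitely generated module $C$ such
that, for each $M \in \mathcal M$, a $d\,$th syzygy of $M$ is a direct summand of
a finite direct sum of copies of $C$. Then $R$ has a module--finite extension
domain $S$ such that
$$
0^*_M=\ker\,(M \to M \otimes_R S) \qquad \text{for all } M \in \mathcal M.
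$$
\label{criterion}
\end{thm}

The proof uses two lemmas. The first of them produces the extension ring.

\begin{lem}
Let $R$ be a domain of characteristic $p$, and $W$ a finitely generated
$R$--module. Let $\varphi \colon W \to F_*W$ be an $R$--linear map, and $w \in W$
an element with zero annihilator such that $\varphi(w)=w$. Then there are a
module--finite extension domain $S$ of $R$ and an $R$--linear map $W \to S$
sending $w$ to $1$.
\label{equational}
\end{lem}

\begin{proof}
Let $L$ be an algebraic closure of the fraction field of $R$. Extend $\varphi$ to
$V=W \otimes_R L$ by $\varphi(v \otimes a)=\varphi(v) \otimes a^p$. By
\cite[\S 14]{Mu}, $V$ is the direct sum of two $\varphi$--stable subspaces $V_s$
and $V_n$, where $\varphi$ is nilpotent on $V_n$, and $V_s$ has a basis of
vectors fixed by $\varphi$. The fixed vectors of $V$ are the
$\mathbb F_p$--linear combinations of this basis. As $w$ is a nonzero fixed
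vector, we may take it to be a member of the basis. Let $\lambda \colon V \to L$
be the linear form which is $1$ on $w$, and which vanishes on $V_n$ and on the
other basis vectors. Then $\lambda(\varphi(v))=\lambda(v)^p$ for all $v \in V$.

Let $v_1, \dots, v_m$ generate $W$, and write $\varphi(v_i)=\sum_j g_{ij}v_j$
with $g_{ij} \in R$. The elements $s_i=\lambda(v_i)$ satisfy
$s_i^p=\sum_j g_{ij}s_j$. Hence $S=R[s_1, \dots, s_m]$ is spanned over $R$ by the
monomials in the $s_i$ with all exponents less than $p$, and $\lambda$ maps $W$
into $S$.
\end{proof}

The second lemma moves all the modules in $\mathcal M$ into one Artinian module.

\begin{lem}
In the setting of Theorem \ref{criterion}, put $H=H^d_\m(R)$. For each
$M \in \mathcal M$ there are finitely many linear maps
$\theta_{M,j} \colon M \to C \otimes H$ such that, for every MCM module $W$ and
all $u \in M$ and $w \in W$,
$$
u \otimes w=0 \quad \text{if and only if} \quad
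\theta_{M,j}(u) \otimes w=0 \text{ for all } j.
$$
\label{embed}
\end{lem}

\begin{proof}
Let $P$ be a free resolution of $M$ with $d\,$th syzygy $\Omega$, and let
$\check C$ be the \v Cech complex on a system of parameters. Consider the total
complex of $P \otimes \check C \otimes W$. Since $M$ has finite length,
$P \otimes \check C^i \otimes W$ is exact for $i>0$, and so the homology of the
total complex in degree zero is $M \otimes W$. Since $W$ is MCM, the only
cohomology of $\check C \otimes W$ is $H \otimes W$, in degree $d$. We obtain
$$
M \otimes W \cong \Tor_d^R(M, H \otimes W)
=\ker\,(\Omega \otimes H \otimes W \to P_{d-1} \otimes H \otimes W),
$$
naturally in the MCM module $W$. Let $\theta \colon M \to \Omega \otimes H$ be
the embedding obtained for $W=R$. By naturality for the map $R \to W$ with
$1 \mapsto w$, the displayed isomorphism sends $u \otimes w$ to
$\theta(u) \otimes w$. Now fix a split embedding of $\Omega$ in a finite direct
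sum of copies of $C$, and let the $\theta_{M,j}$ be the components of $\theta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{criterion}]
Let $G \subseteq C \otimes H$ be the submodule generated by all the elements
$\theta_{M,j}(u)$ with $M \in \mathcal M$ and $u \in 0^*_M$. Each nonzero element
of $\m$ has a power which is a test element, so one power of $\m$ kills all the
modules $0^*_M$, and hence kills $G$. As $C \otimes H$ is Artinian, $G$ has
finite length. It is therefore generated by the elements $\theta_{M_i,j}(u_i)$
for finitely many pairs $M_i \in \mathcal M$ and $u_i \in 0^*_{M_i}$, where
$1 \le i \le s$. Put $M_0=M_1 \oplus \dots \oplus M_s$ and
$u_0=(u_1, \dots, u_s)$. Two applications of Lemma \ref{embed} give the
following statement.

\smallskip

$(*)$ \ {\it If $W$ is MCM and $w \in W$ satisfies $u_0 \otimes w=0$, then
$u \otimes w=0$ in $M \otimes W$ for all $M \in \mathcal M$ and all
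$u \in 0^*_M$.}

\smallskip

We next construct a versal such pair $(W,w)$. Present $M_0$ as the cokernel of an
$a \times b$ matrix $(\alpha_{hj})$, and let $(\beta_1, \dots, \beta_a) \in R^a$
represent $u_0$. Let $W_0$ be the module with generators $w_0, w_1, \dots, w_b$
and relations $\beta_hw_0=\sum_{j=1}^b \alpha_{hj}w_j$ for $1 \le h \le a$. For
an element $v$ of any module $N$, we have $u_0 \otimes v=0$ exactly when some
linear map $W_0 \to N$ sends $w_0$ to $v$.

Write $(-)^\vee$ for the dual into the canonical module. By \cite{AB} there is a
map $Y \to W_0^\vee$, with $Y$ an MCM module, through which every map from an MCM
module to $W_0^\vee$ factors. Let $W=Y^\vee$, an MCM module, and let $w$ be the
image of $w_0$ under $W_0 \to W_0^{\vee\vee} \to W$. If $N$ is MCM and
$W_0 \to N$ is linear, then the dual map $N^\vee \to W_0^\vee$ factors through
$Y$. Dualizing again, we see that $W_0 \to N$ factors through $W$. Thus
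$u_0 \otimes w=0$, and we have:

\smallskip

$(**)$ \ {\it If $N$ is MCM and $v \in N$ satisfies $u_0 \otimes v=0$, then some
linear map $W \to N$ sends $w$ to $v$.}

\smallskip

Apply $(**)$ first to $N=R$ and to a nonzero element $v$ of the annihilator of
$M_0$. This shows that $w$ has zero annihilator. Next, $F(M_i)$ belongs to
$\mathcal M$ and $u_i^p \in 0^*_{F(M_i)}$. By $(*)$ we have $u_0^p \otimes w=0$
in $F(M_0) \otimes W$, which is to say that
$$
u_0 \otimes w=0 \quad \text{in} \quad M_0 \otimes F_*W.
$$
As $R$ is F--finite, $F_*W$ is MCM. So $(**)$ provides a linear map
$\varphi \colon W \to F_*W$ with $\varphi(w)=w$. By Lemma \ref{equational}, there
are a module--finite extension domain $S$ and a linear map $W \to S$ with
$w \mapsto 1$. If $M \in \mathcal M$ and $u \in 0^*_M$, then $u \otimes w=0$ by
$(*)$, and therefore $u \otimes 1=0$ in $M \otimes S$. The reverse inclusion
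holds for any module--finite extension domain.
\end{proof}

Theorem \ref{main} is now proved. For diagonal hypersurfaces we can dispense with
the hypothesis on the singular locus.

\begin{thm}
Let $R=K[X_1, \dots, X_n]/(X_1^{d_1}+\dots+X_n^{d_n})$, where $K$ is any field of
characteristic $p$, $n \ge 3$, and the positive integers $d_i$ are not all
divisible by $p$. Then $R$ has a module--finite extension domain $S$ such that
$$
(x_1^{a_1}, \dots, x_n^{a_n})^*=(x_1^{a_1}, \dots, x_n^{a_n})S \cap R
$$
for all $a_1, \dots, a_n \ge 1$. More generally, $I^*=IS \cap R$ whenever $I$ is
generated by monomials, each of which involves only one of the pairs
$\{x_1,x_2\}, \{x_3,x_4\}, \dots$.
\label{diagonal}
\end{thm}

\begin{proof}
To see that the equation is absolutely irreducible, we may assume $p \nmid d_1$.
Then $X_1^{d_1}+\dots+X_{n-1}^{d_{n-1}}$ is squarefree, and Eisenstein's
criterion applies. As in the first step of the proof of Theorem \ref{main}, we
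may now take $K=\mathbb F_p$.

Write $d_i=q_id_i'$, where $q_i$ is a power of $p$ and $p \nmid d_i'$, and let
$q$ be the largest of the $q_i$. The ring $R$ is free over the subring $R'$
generated by the elements $x_i^{q_i}$, and $R^q \subseteq R'$. This subring is
the diagonal hypersurface with exponents $d_i'$, which is smooth away from the
origin. Let $S'$ be the extension of $R'$ given by Theorem \ref{main}, with the
variables grouped in pairs, and set $S=(S')^{1/q}$. This is a module--finite
extension of $R$. If $I$ is as in the statement, then $I^{[q]}=I'R$, where the
separated ideal $I' \subseteq R'$ is generated by the $q\,$th powers of the given
monomials. For $u \in I^*$ we get
$$
u^q \in (I'R)^* \cap R'=(I')^* \subseteq I'S'.
$$
Taking $q\,$th roots gives $u \in IS$.
\end{proof}

\begin{ex}
Let $d_i=n$ for all $i$, where $p \nmid n$, and set $u=(x_1 \dotsm x_n)^{n-2}$
and $I=(x_1^{n-1}, \dots, x_n^{n-1})$. By \cite{Si1} we have $u \in I^*$, and so
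$u \in I^+$. When $p=nm+1$, the case in which $u \notin I^F$, an extension with
$u \in IS$ can be written down directly.

Here $R$ is F--pure, see \cite[Lemma 5.1]{Si1}, so all ideals are Frobenius
closed. Some power $x_j^{q'}$ is a test element. Hence $(x_ju^p)^{q'}$ lies in
$I^{[pq']}$, and therefore $x_ju^p \in I^{[p]}$. The ring $R$ is free over its
subring $K[x_1^n, \dots, x_n^n]$ on the monomials with exponents less than $n$,
and $u^{p-1}$ belongs to this subring. Comparing the coefficients of the basis
element $x_ju$, we find that
$$
u^{p-1} \in \bigl(x_j^{(n-1)nm}\bigr)+\bigl(x_i^{(n-1)nm+n} : i \ne j\bigr).
$$
Consequently $u^{p-1}x_j^{n-1}=\sum_i g_{ij}x_i^{(n-1)p}$ for some
$g_{ij} \in R$. Let $e_1, \dots, e_n$ be a basis of a vector space over the
fraction field of $R$, and define a $p$--linear map by
$\varphi(e_i)=\sum_j g_{ij}e_j$. It fixes $w=\sum_j (x_j^{n-1}/u)e_j$. Lemma
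\ref{equational}, applied to the module spanned by $w$ and the $e_i$, yields
elements $s_1, \dots, s_n$ integral over $R$ with
$$
s_i^p=\sum_j g_{ij}s_j \qquad \text{and} \qquad
(x_1 \dotsm x_n)^{n-2}=s_1x_1^{n-1}+\dots+s_nx_n^{n-1}.
$$
\end{ex}

\section{Frobenius closure}

The Frobenius closure containments in \cite{Si1} are all established with $q=p$
or $q=8$. Even in dimension two, no single $q$ need detect the Frobenius closure
of every ideal, see \cite{Br3}. For separated ideals there is such a $q$, in all
dimensions.

\begin{thm}
Let $R$ and $k$ be as in Theorem \ref{main}. There is a power $q_0$ of $p$ such
that
$$
u \in I^F \quad \text{if and only if} \quad u^{q_0} \in I^{[q_0]}
$$
for every $u \in R$ and every ideal $I$ which is separated over $k$.
\end{thm}

\begin{proof}
The reductions that follow the statement of Theorem \ref{main} apply again. The
linear independence argument, with $c=1$, allows us to take $K=k$, and we may
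enlarge $k$ by faithful flatness. The containment $u^{q_0} \in I^{[q_0]}$ can be
checked locally, and at regular maximal ideals Frobenius closure is trivial. So
we may replace $R$ by its local ring at one of the finitely many singular points.
By Krull's intersection theorem, we may also assume that the $I_i$ have finite
colength.

Let $G \subseteq C \otimes H$ be the module of finite length from the proof of
Theorem \ref{criterion}, and let $G_e$ consist of those $\eta \in G$ with
$\eta \otimes 1=0$ in $C \otimes H \otimes F^e_*R$. The submodules $G_e$ increase
with $e$, and so are constant for $e \ge e_0$, say. Let $M=R/I$, and suppose
$u \in I^F \subseteq I^*$. Lemma \ref{embed}, with $W=F^e_*R$ and $w=1$, shows
that $u^q \in I^{[q]}$ exactly when all the $\theta_{M,j}(u)$ lie in $G_e$. As
this holds for some $e$, it holds for $e_0$, and we take $q_0=p^{e_0}$.
\end{proof}

\begin{rem}
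Singh ends \cite{Si1} by observing that $z^2 \in (x,y)^*$ in the cubic cone can
be traced, by means of a retraction, to colon--capturing in a larger ring, while
$xyz \in (x^2,y^2,z^2)^*$ had no such explanation. Every containment covered by
Theorem \ref{main} or Theorem \ref{diagonal} has an explanation of this kind,
provided that the larger ring is not required to be normal.

\medskip

To see this, let $I=(g_1, \dots, g_m)$ and $u \in I^*$, and write
$u=\sum s_ig_i$ with $s_i \in S$. Take indeterminates $Y_1, \dots, Y_m, Z$, put
$v=\sum s_iY_i$, and consider the subring
$$
T=R[Y_1, \dots, Y_m, v]+Z\,S[Y_1, \dots, Y_m, Z]
$$
of $S[Y_1, \dots, Y_m, Z]$. It is a domain which is module--finite over
$R[Y_1, \dots, Y_m, Z]$, so the elements $Y_1, \dots, Y_m, Z$ are parameters in
$T$. The relation $Zv=\sum (Zs_i)Y_i$ and colon--capturing give
$$
v \in (Y_1, \dots, Y_m):_T Z \subseteq (Y_1, \dots, Y_m)^*.
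$$
The substitution $Y_i \mapsto g_i$, $Z \mapsto 0$ is a retraction of $T$ onto
$R$. It carries $v$ to $u$, and carries the displayed containment to $u \in I^*$.
\end{rem}

\end{document}
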